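# A Short Analysis of Cluster Similarity Indices: How to Single Out the Good Ones

Claude

*Autonomous unpublished manuscript*

## Abstract

Gösgens, Tikhonov and Prokhorenkova compared 27 pair-counting cluster similarity indices against a list of desirable properties. Their main result is that exactly two, the Correlation Coefficient and the first Sokal & Sneath index, lack only the distance property. The arccosine of the former is a distance that lacks only an exact constant baseline, and it has this baseline asymptotically. We give a short, self-contained proof. The good properties are read off from two differences of fractions. One example on six elements removes nineteen competitors without computing any expectation. The asymptotic statement follows from a row-sum bound, which also gives a rate that is uniform over all cluster sizes.

## 1 Introduction

A *cluster similarity index* scores how well a candidate partition matches a reference partition. Dozens of indices are in use, and they often rank the same candidates differently. Gösgens, Tikhonov and Prokhorenkova (2021), cited below as GTP, proposed to choose among them by checking formal properties.

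The main result announced in their introduction singles out three indices: the Correlation Coefficient (CC), the first Sokal & Sneath index (S&S), and the Correlation Distance (CD). We reprove it as Theorems 1 and 2. These include GTP's Theorem 1 (CD is a distance) and Theorem 3 (convergence to the asymptotic baseline).

The proof is simpler in three places.

- **Excluding the competitors.** GTP compute expectations index by index, and cover the indices outside their main table by a footnote without proof. We choose cluster sizes for which random relabeling does not change the pair-counts at all. The test then consists of evaluating a formula at two points (Section 3).
- **Verifying the properties.** GTP treat CC and S&S separately and differentiate CC. We handle both at once, without calculus (Lemma 1).
- **Convergence to the baseline.** GTP expand a second moment over pairs of pairs and cells of the contingency table, and obtain convergence without a rate. We prove $\mathbf E[\mathrm{CC}^2]\le 8/n$ in one paragraph, without evaluating any covariance between distinct pairs (Theorem 2).

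**Comparison with prior work.** It is known that CC is a signed geometric mean of two simpler coefficients; see Powers (2011). Gösgens, Zhiyanov, Tikhonov and Prokhorenkova (2021) put CC and S&S in one family of generalized means and establish the analogous properties for binary classification. Lemma 1 is a form of these observations. The linearity argument for the exact baseline is standard (Albatineh et al., 2006). The unit vectors in Section 4.4, Example 2, and the three-element example in Section 4.6 come from GTP.

For the triangle inequality, GTP and van Dongen and Enright (2012) appeal to spherical geometry. We use the random half-space argument of Goemans and Williamson (1995) and Charikar (2002). This step was already short, and we claim nothing new for it.

Exact permutation variances of pair statistics go back to Mantel (1967) and Hubert (1977); see Zhang (2026) for a recent treatment. A bound of order $1/n$ can be extracted from such formulas, but our argument does not need them. Gösgens and Dreveton (2025) state the convergence of CC for arbitrary cluster sizes, referring to GTP. We have not found the six-element test or this row-sum proof in earlier work. None of the cited results is assumed below.

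## 2 Cluster Similarity Indices

A clustering is a partition of $\{1,\dots,n\}$, where $n\ge3$. Put $N=\binom n2$. The vector $\vec A\in\{0,1\}^N$ marks the pairs that lie inside a cluster of $A$.

The *table* of $(A,B)$ is $(a,b,c,d)=(N_{11},N_{10},N_{01},N_{00})$. Its entries count the pairs joined in both clusterings, in $A$ only, in $B$ only, and in neither. A *pair-counting index* is a function of the table. We write
$$m_A=a+b,\qquad m_B=a+c,\qquad w_A=m_A(N-m_A),\qquad w_B=m_B(N-m_B),$$
$$\Delta=ad-bc=Na-m_Am_B.$$
A clustering $A$ is *trivial* if $w_A=0$, that is, if it has one cluster or $n$ clusters. A table is *nondegenerate* if $w_Aw_B>0$.

Tables 1 and 2 define all 27 indices, with names and formulas as in GTP's Appendix B.

**Table 1.** The first eight indices.

| Index | Formula |
|---|---|
| CC | $\Delta/\sqrt{w_Aw_B}$ |
| S&S | $\frac14\left(\frac a{a+b}+\frac a{a+c}+\frac d{d+b}+\frac d{d+c}\right)$ |
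| CD | $\frac1\pi\arccos \mathrm{CC}$ |
| Adjusted Rand | $2\Delta/\big(m_A(N-m_B)+m_B(N-m_A)\big)$ |
| Peirce | $\Delta/w_B$ |
| Yule | $\Delta/(ab+cd)$ |
| Baulieu-II | $\Delta/N^2$ |
| Goodman & Kruskal | $\Delta/(ad+bc)$ |

As in GTP, indices are considered up to linear rescaling and are oriented so that larger values mean greater similarity. Thus dissimilarities such as CD are negated when a property is checked. We replace S&S by $\mathrm S=2\,(\text{S\&S})-1$.

The formulas for CC and S are undefined on degenerate tables. We give both the value $0$ if exactly one clustering is trivial. If both are trivial, the value is $1$ when they are equal and $-1$ otherwise. For CC this is the convention in GTP's proof of their Theorem 1. For S it is forced by the properties to be proved.

**Lemma 1.** *On nondegenerate tables, put*
$$x=\frac a{a+b}-\frac c{c+d},\qquad y=\frac a{a+c}-\frac b{b+d}.$$
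*Then $x$ and $y$ have the sign of $\Delta$, and*
$$\mathrm S=\frac{x+y}2,\qquad \mathrm{CC}=\operatorname{sgn}(\Delta)\sqrt{xy}.$$
*If a change of table decreases neither $x$ nor $y$ and increases at least one of them, then it increases both S and CC.*

*Proof.* Common denominators give $x=\Delta/w_A$ and $y=\Delta/w_B$. This proves the claim about signs and the formula for CC. The four fractions in S&S add up to $x+y+2$, which gives the formula for S.

The last claim is clear for S. For CC it is clear if the sign of $\Delta$ changes, since the sign can only go up. Otherwise $x$ and $y$ stay positive and $xy$ grows, or they stay negative and $xy$ shrinks. ∎

## 3 Motivating Examples

A fair index should not reward a random guess for its cluster sizes. The first example detects this defect with no averaging.

**Example 1.** Let $A=\{\{1,2,3,4,5\},\{6\}\}$, and let $B$ be any clustering whose clusters all have size $s\in\{2,3\}$. The pairs joined in $B$ but not in $A$ are those joining $6$ to its $s-1$ partners. Hence $c=s-1$, *whichever $B$ is chosen*. Since $N=15$, $m_A=10$ and $m_B=3(s-1)$, the table is always
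$$T_2=(2,8,1,4)\quad\text{for } s=2,\qquad\qquad T_3=(4,6,2,3)\quad\text{for } s=3.$$

Every index in Table 2 takes different values on $T_2$ and $T_3$. For Wallace2 we exchange the roles of $A$ and $B$. The other indices in the last column are strictly monotone functions of the first index in their row, given that $m_A=10$ in both tables.

**Table 2.** The other nineteen indices.

| Index | $T_2$ | $T_3$ | Derived indices |
|---|---|---|---|
| Rand, $R=\frac{a+d}N$ | $\frac6{15}$ | $\frac7{15}$ | Hubert $2R-1$; normalized Mirkin $1-R$; Gower & Legendre $\frac{2R}{1+R}$; Rogers & Tanimoto $\frac R{2-R}$ |
| Jaccard, $J=\frac a{a+b+c}$ | $\frac2{11}$ | $\frac13$ | Jaccard distance $1-J$; Dice $\frac{2J}{1+J}$; Sokal & Sneath-II $\frac J{2-J}$ |
| Wallace1, $\frac a{m_A}$ | $\frac15$ | $\frac25$ | Wallace2 $\frac a{m_B}$ (roles exchanged) |
| Kulczynski, $K=\frac12\big(\frac a{m_A}+\frac a{m_B}\big)$ | $\frac{13}{30}$ | $\frac{16}{30}$ | McConnaughey $2K-1$ |
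| Fowlkes & Mallows, $F=\frac a{\sqrt{m_Am_B}}$ | $\sqrt{2/15}$ | $\sqrt{4/15}$ | Fager & McGowan $F-\frac1{2\sqrt{m_A}}$ |
| Minkowski, $\sqrt{(b+c)/m_A}$ | $\sqrt{9/10}$ | $\sqrt{8/10}$ | |
| Russell & Rao, $\frac aN$ | $\frac2{15}$ | $\frac4{15}$ | |
| Baulieu-I, $\frac{N(a+d)+(b-c)^2}{N^2}$ | $\frac{139}{225}$ | $\frac{121}{225}$ | |
| Sokal & Sneath-III, $\frac{ad}{\sqrt{w_Aw_B}}$ | $\frac{\sqrt8}{15}$ | $\frac{\sqrt{12}}{15}$ | |

**Example 2.** Let
$$P=\{\{1,2\},\{3\},\{4\}\},\qquad Q=\{\{1,2\},\{3,4\}\},\qquad P'=\{\{1\},\{2\},\{3,4\}\}.$$
Both $(P,Q)$ and $(P',Q)$ have the table $(1,0,1,4)$, with $x=\frac45$ and $y=\frac12$. The pair $(P,P')$ has the table $(0,1,1,4)$, with $x=y=-\frac15$.

## 4 Analysis of Cluster Similarity Indices

GTP consider nine properties, numbered 1, 1′, 2, 3, 4, 5, 5′, 6 and 6′. We define each of them at the point where it is checked.

**Theorem 1.**

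1. *CC and S&S have all the properties except distance, which both violate.*
2. *CD has all the properties except the exact constant baseline, which it violates.*
3. *Adjusted Rand violates minimal agreement. Each of the remaining 23 indices violates maximal agreement, symmetry or constant baseline.*

*In particular, CC and S&S are the only indices among the 27 that have every property other than distance.*

The proof occupies Sections 4.1–4.6. Since $-\mathrm{CD}$ is a strictly increasing function of CC, it inherits every property from CC other than 4 and 6. Only those two need separate attention for CD.

### 4.1 Property 1: Maximal Agreement

An index $V$ has *maximal agreement* if $V(A,B)\le v_{\max}$ for some constant $v_{\max}$, with equality exactly when $A=B$. It has *minimal agreement* (**Property 1′**) if $V\ge v_{\min}$ on all tables for some constant $v_{\min}$, with equality exactly when $a=d=0$.

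Each of $x$ and $y$ is a difference of two numbers in $[0,1]$. Each equals $1$ exactly when $b=c=0$, and equals $-1$ exactly when $a=d=0$. By Lemma 1 the same holds for CC and S, which lie in $[-1,1]$. Our conventions extend this to degenerate tables. Since $b=c=0$ means $A=B$, both indices have both properties.

Three competitors fail here. Goodman & Kruskal equals $1$ on both $(P,P)$ and $(P,Q)$. Baulieu-II equals $\frac5{36}$ on $(P,P)$ but $\frac8{36}$ on $(Q,Q)$. For $a=d=0$, Adjusted Rand equals $-2bc/(b^2+c^2)$, which is not constant.

### 4.2 Property 2: Symmetry

An index is *symmetric* if $V(A,B)=V(B,A)$. Exchanging $A$ and $B$ exchanges $x$ and $y$, so CC and S are symmetric.

On $(P,Q)$ and $(Q,P)$, Peirce takes the values $\frac12$ and $\frac45$, and Yule takes the values $1$ and $4$. Neither is symmetric.

### 4.3 Property 3: Linear Complexity

This property asks that $V$ be computable in time $O(n)$. It suffices to compute the table.

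The cluster sizes give $m_A$ and $m_B$. To find $a$, scan the clusters of $A$ one at a time, keeping a counter for each cluster of $B$. For each element, add its counter to $a$ and then increment that counter. After each cluster of $A$, reset the counters that were used. The numbers $a,m_A,m_B,N$ determine the table.

### 4.4 Property 4: Distance

An index has the *distance* property if some linear rescaling of it is a metric on clusterings. Given Properties 1 and 2, this means that $v_{\max}-V$ satisfies the triangle inequality.

Let $V$ be CC or S. In Example 2, Lemma 1 gives $V(P,Q)=V(Q,P')\ge\frac12$ and $V(P,P')=-\frac15$. Thus $1-V$ assigns the three sides lengths at most $\frac12$, at most $\frac12$, and $\frac65$. The triangle inequality fails.

**Correlation Distance.** Let $\mathbf 1\in\mathbb R^N$ be the all-one vector. We have
$$\big\langle \vec A-\tfrac{m_A}N\mathbf 1,\ \vec B-\tfrac{m_B}N\mathbf 1\big\rangle=a-\frac{m_Am_B}N=\frac\Delta N,$$
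which equals $w_A/N$ when $B=A$. For nontrivial $A$, let $u(A)$ be the unit vector in the direction of $\vec A-\frac{m_A}N\mathbf 1$. It is orthogonal to $\mathbf 1$. Assign $\mathbf 1/\sqrt N$ to the one-cluster partition and $-\mathbf 1/\sqrt N$ to the partition into singletons. Then, for all $A$ and $B$,
$$\mathrm{CC}(A,B)=\langle u(A),u(B)\rangle.\tag{1}$$

Let $g$ be a standard Gaussian vector in $\mathbb R^N$, and put $\sigma(A)=\operatorname{sgn}\langle g,u(A)\rangle$. The projection of $g$ onto a plane containing $u(A)$ and $u(B)$ has a uniformly distributed direction. The two signs differ on two opposite sectors, each of angle $\arccos\mathrm{CC}(A,B)$. Hence
$$\mathrm{CD}(A,B)=\mathbf P\big(\sigma(A)\ne\sigma(B)\big).$$
If $\sigma(A)\neq\sigma(C)$, then $\sigma(B)$ differs from at least one of them. The union bound gives $\mathrm{CD}(A,C)\le\mathrm{CD}(A,B)+\mathrm{CD}(B,C)$, so CD is a metric.

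### 4.5 Property 5: Monotonicity

A clustering $B'\ne B$ is an *$A$-consistent improvement* of $B$ if it agrees with $A$ on every pair on which $B$ does. An index is *monotone* if, for nontrivial $A$, every such improvement satisfies $V(A,B')>V(A,B)$ and $V(B',A)>V(B,A)$. By symmetry, we need only the first inequality.

An improvement moves pairs from $b$ to $a$ and from $c$ to $d$, and it moves at least one pair. Therefore
$$x=\frac a{m_A}-\frac c{N-m_A}$$
strictly increases, and so does $\Delta=w_Ax$.

If $B$ and $B'$ are nontrivial, then $y=\frac a{a+c}-\frac b{b+d}$ does not decrease, and Lemma 1 applies. If one of them is trivial, then $\Delta$ starts or ends at $0$. Since CC and S have the sign of $\Delta$, they again strictly increase.

**Property 5′: Strong Monotonicity.** Here $V$ must strictly increase in each of $a,d$ when $b+c>0$, and strictly decrease in each of $b,c$ when $a+d>0$. The comparison is between nondegenerate tables, where the formulas are defined. Gösgens, Zhiyanov, Tikhonov and Prokhorenkova (2021) make this restriction explicit.

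From their definitions, $x$ and $y$ are nondecreasing in $a,d$ and nonincreasing in $b,c$. Raising $a$ strictly raises $x$ if $b>0$, and strictly raises $y$ if $c>0$. The same holds for $d$ with $x$ and $y$ exchanged. Raising $b$ strictly lowers $x$ if $a>0$, and strictly lowers $y$ if $d>0$. The same holds for $c$ with $x$ and $y$ exchanged. Lemma 1 now gives the property for CC and S.

### 4.6 Property 6: Constant Baseline

A random clustering $B$ is *element-symmetric* if clusterings with the same cluster sizes are equally likely. An index has a *constant baseline* if $\mathbf E[V(A,B)]$ takes one fixed value for all nontrivial $A$ and all element-symmetric $B$.

Condition on the cluster sizes of $B$. If $B$ is trivial, then $\mathrm{CC}=\mathrm S=0$. Otherwise $w_A$ and $w_B$ are fixed, so CC and S are constant multiples of $\Delta$. Each pair is joined in $B$ with probability $m_B/N$. Hence $\mathbf E[a]=m_Am_B/N$ and $\mathbf E[\Delta]=0$. Both indices therefore have baseline $0$.

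In Example 1, a uniformly random $B$ with clusters of size $s$ always produces the table $T_s$. A constant baseline thus forces $V(T_2)=V(T_3)$, and likewise with the roles of $A$ and $B$ exchanged. This rules out all nineteen indices of Table 2.

For CD, let $A=\{\{1,2\},\{3\}\}$ and let $B$ be a uniformly random relabeling of $A$. With probability $\frac13$ we have $\mathrm{CD}=0$. Otherwise $\mathrm{CC}=-\frac12$ and $\mathrm{CD}=\frac23$. The mean is $\frac49$, whereas a trivial candidate gives $\frac12$. So CD has no constant baseline.

**Property 6′: Asymptotic Constant Baseline.** The *expected table* is the real-valued table with the given $N,m_A,m_B$ and with $a=m_Am_B/N$. The property asks that $V$ take one fixed value on all nondegenerate expected tables. These tables have $\Delta=0$, so $\mathrm{CC}=\mathrm S=0$ and $\mathrm{CD}=\frac12$.

We have now checked every property for CC, S&S and CD. The other 24 indices were excluded in Section 4.1 (three), Section 4.2 (two) and this section (nineteen). This proves Theorem 1. ∎

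It remains to show that a random candidate really does score close to the asymptotic baseline.

**Theorem 2.** *Let $B$ be element-symmetric.*

1. *For every nontrivial $A$,*
$$\mathbf E\big[\mathrm{CC}(A,B)^2\big]\le\frac8n\qquad\text{and}\qquad\mathbf E\big[(\mathrm{CD}(A,B)-\tfrac12)^2\big]\le\frac2n.$$
2. *Let $V$ be a continuous function of $(a/N,\,m_A/N,\,m_B/N)$ on the compact set of triples given by nonnegative real tables. As $n\to\infty$, the difference between $V(A,B)$ and the value of $V$ at the expected table tends to $0$ in probability. This holds uniformly in $A$ and in the distribution of $B$.*

*Proof.* Condition on the cluster sizes of $B$. For part 1 we may assume that $B$ is nontrivial, since otherwise $\mathrm{CC}=0$. Put $u=u(A)$ and $v=u(B)$, and let $\gamma_{ef}=\mathbf E[v_ev_f]$ for pairs $e,f$.

Since $\|v\|=1$, symmetry gives $\gamma_{ee}=1/N$. Hence $|\gamma_{ef}|\le1/N$ by the Cauchy–Schwarz inequality. Since $v\perp\mathbf 1$, every row of $\gamma$ sums to zero.

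Fix $e$. The $2n-3$ pairs $f$ that meet $e$, including $e$ itself, contribute at most $(2n-3)/N$ to $\sum_f|\gamma_{ef}|$. The other entries of the row are all equal by symmetry, and their sum cancels the sum of the first group. So they also contribute at most $(2n-3)/N$. Thus $\sum_f|\gamma_{ef}|\le(4n-6)/N<8/n$, and (1) gives
$$\mathbf E[\mathrm{CC}^2]=\sum_{e,f}u_eu_f\gamma_{ef}\le\sum_{e,f}\frac{u_e^2+u_f^2}2\,|\gamma_{ef}|=\sum_eu_e^2\sum_f|\gamma_{ef}|\le\frac8n.$$
The bound for CD follows from $|\mathrm{CD}-\frac12|=\frac1\pi|\arcsin\mathrm{CC}|\le\frac12|\mathrm{CC}|$.

For part 2, the actual and expected triples differ only in the first coordinate, by $\Delta/N^2$. This is zero if $A$ or $B$ is trivial. Otherwise its absolute value is at most $|\mathrm{CC}|/4$, because $w_A,w_B\le N^2/4$. Chebyshev's inequality and the uniform continuity of $V$ finish the proof. ∎

Part 2 is GTP's Theorem 3. They leave the domain of continuity unspecified, and Appendix A shows what happens if it is taken to be smaller.

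## 5 Discussion and Conclusion

The classification rests on two differences of fractions, a few small examples and one row sum. GTP's description of consistent improvements by splits and merges (their Theorem 2) is not needed.

The order $1/n$ in Theorem 2 is best possible. Let $A$ and $B$ both have cluster sizes $n-1$ and $1$. Then CC equals $1$ with probability $1/n$ and $-1/(n-1)$ otherwise, so $\mathbf E[\mathrm{CC}^2]=1/(n-1)$.

The theorem also bounds the price that CD pays for being a metric. The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$, so $|\arcsin t-t|\le(\frac\pi2-1)t^2$ on $[-1,1]$. Since $\mathbf E[\mathrm{CC}]=0$, we obtain
$$\big|\mathbf E[\mathrm{CD}(A,B)]-\tfrac12\big|\le\Big(\frac12-\frac1\pi\Big)\frac8n<\frac3{2n}$$
for every nontrivial $A$ and every element-symmetric $B$.

Finally, Example 1 is not limited to pair-counting indices. It fixes the whole contingency table up to the order of its columns, so the same test applies to the general indices as GTP define them. It shows at once that six of them have no constant baseline:

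| | NMI | NMI$_{\max}$ | FNMI | VI (nats) | FMeasure | BCubed |
|---|---|---|---|---|---|---|
| $s=2$ | 0.283 | 0.200 | 0.172 | 1.110 | 5/8 | 70/117 |
| $s=3$ | 0.231 | 0.191 | 0.231 | 0.879 | 20/27 | 21/31 |

## Appendix A. Further Analysis of the Continuity Hypothesis

GTP regard eight indices as covered by their Theorem 3: Rand, Adjusted Rand, Jaccard, Wallace, Dice, CC, S&S and CD. All eight are continuous on nondegenerate tables, but only Rand is continuous on the whole compact set.

If $m_A/N$ and $m_B/N$ stay bounded away from $0$ and $1$, the proof of Theorem 2 applies unchanged to any index that is continuous on nondegenerate tables. For arbitrary nontrivial clusterings, the conclusion holds for six of the eight indices and fails for the other two.

**Positive cases.** Theorem 2 covers Rand, CC and CD. Write $\overline V$ for the value of $V$ at the expected table. The inequality of arithmetic and geometric means, together with $w_A\le Nm_A$ and $w_B\le Nm_B$, gives
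$$|\text{Adjusted Rand}|\le|\mathrm{CC}|,\qquad \big|\mathrm{Dice}-\overline{\mathrm{Dice}}\big|=\frac{2|\Delta|}{N(m_A+m_B)}\le|\mathrm{CC}|.$$
Jaccard equals $\mathrm{Dice}/(2-\mathrm{Dice})$, which is a Lipschitz function of Dice on $[0,1]$. So these three indices converge by part 1 of Theorem 2.

**Negative cases.** Let $n$ be even, let $A$ join a single pair, and let $B$ be a uniformly random split into two equal halves. Then $m_B/N\to\frac12$, and $a$ takes each of the values $0$ and $1$ with probability tending to $\frac12$.

Wallace1 equals $a$, so it stays away from its value $m_B/N$ at the expected table. Moreover,
$$x=\frac{Na-m_B}{N-1}=\pm\frac12+o(1),\qquad y=\frac{w_A}{w_B}\,x\to0.$$
Hence S&S equals $\frac12\pm\frac18+o(1)$ and does not converge to $\frac12$. Its *mean* is still exactly $\frac12$, as Theorem 1 asserts.
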